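\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Div}{\mathop{\rm div}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title{Uniqueness and stability of the optimal potential for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\smallskip
Edward, Hudson and Leckband proved that $K^p\|V_+\|_r\ge1$ whenever
$-\Delta_pu=V|u|^{p-2}u$ has a nontrivial solution in $W_0^{1,p}(D)$,
where $K$ is a sharp Sobolev constant. Let $D$ be any bounded convex
domain in the plane. For every $1<p<\infty$ and every finite
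$r>\max(1,2/p)$, we show that exactly one potential gives equality,
and we add to the inequality a remainder term with the optimal
exponent. The main step is the uniqueness and nondegeneracy of the
Sobolev extremal, which extends a theorem of C.-S. Lin from $p=2$ to
all $p$. The remainder estimate also holds for balls in $\R^n$, and
this sharpens the minimal support inequality for arbitrary domains.

\section{Introduction}

Let $D\subset\R^n$ be a bounded domain, $n\ge2$, and write
$\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)$. We study the real
potentials $V\in L^r(D)$ for which
\begin{equation}\label{pLap}
-\Delta_pu=V|u|^{p-2}u,\qquad u\in W_0^{1,p}(D),
\end{equation}
has a nontrivial, possibly complex, solution. Throughout,
$$1<p<\infty,\qquad \max(1,n/p)<r<\infty,\qquad 1/r+p/q=1 .$$
Thus $q$ ranges over all subcritical exponents larger than $p$. Let
\begin{equation}\label{sob}
K=K(D)=\sup_{u\ne0}\frac{\|u\|_q}{\|\nabla u\|_p}.
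\end{equation}
The main theorem of \cite{EHL} (Theorems 1.1 and 2.2 there) states
that a nontrivial solution of (\ref{pLap}) forces
\begin{equation}\label{old}
K^p\|V_+\|_r\ge1 .
\end{equation}
Equality holds for $V_*=u_*^{q-p}/\|u_*\|_q^q$, where $u_*\ge0$ is any
extremal for (\ref{sob}) with $\|\nabla u_*\|_p=1$.

This leaves open how many optimal potentials there are, and whether a
nearly optimal potential must be near an optimal one. For nonzero
$V,W\ge0$ put
$$d(V,W)=\left\|\,(V/\|V\|_r)^{r/2}-(W/\|W\|_r)^{r/2}\right\|_2 .$$
Our main result is:

\begin{Thm}\label{main}
Let $D$ be a bounded convex domain in $\R^2$, or a ball in $\R^n$.
Then $u_*$ is unique. There is $c=c(D,p,r)>0$ such that, if
$V\in L^r(D)$ and (\ref{pLap}) has a nontrivial solution, then
\begin{equation}\label{new}
K^p\|V_+\|_r\ge 1+c\,d(V_+,V_*)^2 .
\end{equation}
In particular, equality holds in (\ref{old}) only for $V=V_*$. The
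exponent $2$ cannot be lowered. When $n=2$, the function
$u_*^{-(q-p)/p}$ is convex and has exactly one critical point.
\end{Thm}

The boundary of $D$ may have corners and flat pieces. Applying the
theorem to $EV$ identifies the optimal weight in Corollary 1.3 of
\cite{EHL}.

\begin{Cor}\label{weight}
Let $D$ be as in Theorem \ref{main}, $V\ge0$ and $\|V\|_r=1$. Every
eigenvalue $E$ of $-\Delta_pu=EV|u|^{p-2}u$, $u\in W^{1,p}_0(D)$,
satisfies $E\ge K^{-p}(1+c\,d(V,V_*)^2)$.
\end{Cor}

The case of the ball improves the minimal support inequality of
\cite{EHL} for every domain. We denote symmetric decreasing
rearrangement by $\#$.

\begin{Cor}\label{support}
Let $D\subset\R^n$ be any bounded domain, let $B$ be the centered ball
with $|B|=|D|$, and let $V_B$ be the optimal potential of $B$. If
$V\in L^r(D)$ and (\ref{pLap}) has a nontrivial solution, then
$$K(B)^p\|V_+\|_r\ge1+c(n,p,r)\,d\big((V_+)^\#,V_B\big)^2 .$$
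\end{Cor}

Theorem \ref{main} needs some hypothesis on $D$, since extremals are
not unique in thin spherical shells \cite{K}. For $p=2$, Lin \cite{Li}
proved uniqueness and power concavity of the extremal in smooth
strictly convex planar domains. Brasco and Franzina \cite{BF} extended
the uniqueness to all convex planar domains. Still for $p=n=2$,
Dancer's conjecture \cite{Da} that the Euler equation has only one
positive solution was recently proved in \cite{BCDT} and, for smooth
domains, in \cite{CLPZZ}.

For $p\ne2$ the equation degenerates at critical points, and much less
was known. Uniqueness holds in balls \cite{AY}, and in convex domains
when $p>n$ and $q=\infty$ \cite{HL}. Brasco and Lindgren \cite{BL}
proved it in $C^{1,\alpha}$ domains for $p>2$ and $q$ close to $p$,
the closeness depending on the domain. To our knowledge the planar
case of Theorem \ref{main} is new for every $p\ne2$.

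Remainder terms of this kind go back to Bianchi and Egnell \cite{BE},
whose compactness scheme we follow. See \cite{FZ} for the critical
Sobolev inequality with $p\neq2$, and \cite{CFL} for optimal
potentials on $\R^n$ with $p=2$. For the ball, nondegeneracy of radial
solutions was studied in \cite{AP}; we include a short proof in the
function space that we need.

One would like Theorem \ref{main} for convex domains in every
dimension. We do not prove this: our argument uses the topology of the
plane. Also, the constant $c$ comes from compactness and is not
explicit.

The proof has two main ingredients. First, we regularize the
$p$-Laplacian in a way that keeps both the translation and the scaling
symmetry, so that Lin's nodal argument applies. Second, we observe
that this argument applies to every symmetric perturbation of the
linearized operator that respects those symmetries. Perturbing inside
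a small disc then gives nondegeneracy for the original equation, with
no smoothness of $\partial D$.

Section 2 reduces Theorem \ref{main} to uniqueness and nondegeneracy
of the extremal, and treats the ball. Section 3 studies the
regularized equation, and Section 4 treats convex planar domains. Four
technical lemmas are proved in an appendix.

\section{$L^r$ lower bounds with a remainder}

\subsection{The basic theorem}

\begin{Thm}\label{sobthm}
Let $D$ be as in Theorem \ref{main}. Then (\ref{sob}) has only one
extremal $U\ge0$ with $\|U\|_q=1$. There is $c>0$ such that
\begin{equation}\label{sobstab}
K^p\|\nabla w\|_p^p\ge1+c\,\big\||w|^{q/2}-U^{q/2}\big\|_2^2
\end{equation}
for all $w\in W_0^{1,p}(D)$ with $\|w\|_q=1$. When $n=2$,
$U^{-(q-p)/p}$ is convex and has exactly one critical point.
\end{Thm}

This is proved in Section 2.3 for balls and in Section 4 for planar
domains. For the disc, the last assertion is covered by Section 4.

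\medskip\noindent{\it Proof of Theorem \ref{main}.}
Let $w$ solve (\ref{pLap}) with $\|w\|_q=1$. Testing with $\bar w$
gives
\begin{equation}\label{green}
\int|\nabla w|^p\le\int V_+|w|^p .
\end{equation}
Put $\hat V=V_+/\|V_+\|_r$ and $r'=q/p$. We use Young's inequality
with a remainder \cite{Al}: for $s,t\ge0$,
$$st\le \frac{s^r}{r}+\frac{t^{r'}}{r'}-c_r(s^{r/2}-t^{r'/2})^2,
\qquad c_r=\frac1{\max(r,r')}.$$
Together with (\ref{sobstab}) and (\ref{green}) it gives
$$1+c\big\||w|^{q/2}-U^{q/2}\big\|_2^2\le
K^p\|V_+\|_r\Big(1-c_r\big\|\hat V^{r/2}-|w|^{q/2}\big\|_2^2\Big).$$
Since $(V_*/\|V_*\|_r)^{r/2}=U^{q/2}$, the triangle inequality yields
(\ref{new}). If equality holds in (\ref{old}), then $V_+=V_*>0$ a.e.,
so $V=V_*$.

For sharpness, take a bounded $\psi\ne0$ with $\int V_*^r\psi=0$, and
let $W_t=(1+t\psi)V_*$ for small $t$. The first eigenvalue
$\lambda_t=\min\int|\nabla w|^p/\int W_t|w|^p$ is at most $1$, as we
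see by taking $w=u_*$. So (\ref{pLap}) has a nontrivial solution for
$V=\lambda_tW_t$, and $K^p\|V\|_r\le1+O(t^2)$. On the other hand
$d(V,V_*)$ is comparable to $|t|$. $\Box$

\medskip\noindent{\it Proof of Corollary \ref{support}.}
The proof of (\ref{new}) used the equation only through (\ref{green}).
By the P\'olya--Szeg\H o and Hardy--Littlewood inequalities,
(\ref{green}) holds on $B$ for $|w|^\#$ and $(V_+)^\#$. By scaling,
the constant does not depend on the radius. $\Box$

\subsection{Nondegenerate ground states}

From now on $D$ is convex. A {\it ground state} is a positive extremal
for (\ref{sob}), scaled so that
\begin{equation}\label{LE}
-\Delta_pu=u^{q-1}.
\end{equation}
The ground states all have the same $L^q$ norm and form a compact set
$\cM\subset L^q(D)$. Every nonnegative extremizing sequence with that
norm approaches $\cM$. A ground state lies in
$C^1(D)\cap C(\overline D)$, vanishes on $\partial D$, and is analytic
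where $\nabla u\ne0$; see \cite{Tr}, \cite{To}.

Put $\alpha=(q-p)/p$. Equation (\ref{LE}) is invariant under
translations and under $u\mapsto\lambda^{1/\alpha}u(\lambda x)$. Hence
its linearization is solved, where $\nabla u\ne0$, by
\begin{equation}\label{ell}
\ell_X=X\cdot\nabla u+\beta u/\alpha,\qquad X=e+\beta x,\quad
e\in\R^n,\ \beta\in\R .
\end{equation}

Call a ground state $u$ {\it regular} if its superlevel sets are
convex, it has only one critical point $x_*$, and
$|\nabla u|^p/u^q\to\infty$ at $\partial D$. For such $u$ let
$$a=|\nabla u|^{p-2}I+(p-2)|\nabla u|^{p-4}\nabla u\otimes\nabla u ,$$
and let $\cH$ be the space of $h\in H^1_{loc}(D\setminus\{x_*\})$ with
$$\|h\|_\cH^2=\int u^2\,a\nabla h\cdot\nabla h+(|\nabla u|^p+u^q)h^2
<\infty .$$
On $\cH$ define
$$Q(h)=\int u^2\,a\nabla h\cdot\nabla h-(q-p)u^qh^2 .$$
If $h$ has compact support and is constant near $x_*$, then testing
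(\ref{LE}) with $uh^2$ gives
\begin{equation}\label{Qphi}
Q(h)=\int a\nabla\phi\cdot\nabla\phi-(q-1)u^{q-2}\phi^2,\qquad\phi=uh .
\end{equation}
We say that $u$ is {\it nondegenerate} if $Q(h)>0$ for every nonzero
$h\in\cH$ with $\int u^qh=0$.

\begin{Prop}\label{local}
Let $u$ be a regular nondegenerate ground state, and $U=u/\|u\|_q$.
Then (\ref{sobstab}) holds for all normalized $w\ge0$ in an $L^q$
neighborhood of $U$. In particular $u$ is isolated in $\cM$. If
$\cM=\{u\}$, then (\ref{sobstab}) holds for all normalized $w$.
\end{Prop}

\noindent{\it Proof.} The last assertion follows from the first by
compactness, since $|\nabla|w||\le|\nabla w|$ and the norm on the
right of (\ref{sobstab}) is bounded. Let
$$\Theta(k)=\frac pq(k^q-1)-(k^p-1),\qquad k\ge0 .$$
This is comparable to $(k^{q/2}-1)^2$, and
$\Theta(k)\sim\frac12p(q-p)(k-1)^2$ as $k\to1$. If the first assertion
fails, then by density there are nonnegative
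$w_j=uk_j\in C_0^\infty(D)$ with $\|w_j\|_q=\|u\|_q$ and
$$\tau_j^2:=\int u^q\Theta(k_j)\to0,\qquad
\int|\nabla w_j|^p-\int|\nabla u|^p=o(\tau_j^2).$$
We often omit the index $j$. Put $\xi=k\nabla u$, $\eta=u\nabla k$ and
$$\cR=|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta
\ \ge\ c|\eta|^2(|\xi|+|\eta|)^{p-2}.$$
Testing (\ref{LE}) with $uk^p$ gives Picone's identity
$\int|\nabla w|^p=\int\cR+\int u^qk^p$. Since $\int u^q(k^q-1)=0$, we
obtain
\begin{equation}\label{Rbound}
\int\cR=(1+o(1))\tau^2 .
\end{equation}

{\it Step 1: a Hardy inequality.} (For $q=p$, related weighted
estimates appear in \cite{Ta}.) Let $b=b(k)=(k^p-1)^2/(k^p+1)$. Then
$b\le C\Theta$ for all $k$, and $\Theta\le Cb$ for $k\le3$. Also
$|b'(k)|=tk^{p-1}$, where $t\le3p$ and $k^pt^2\le9p^2b$. For
$0\le\sigma\le\Lambda$, the lower bound on $\cR$ gives
$$\sigma|\xi|^{p-1}|\eta|\le\cR+C(\Lambda)\sigma^2|\xi|^p .$$
Taking $\sigma=\theta t$, we get for every $\theta>0$
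\begin{equation}\label{young}
u|\nabla u|^{p-1}|\nabla b|\le\theta^{-1}\cR+\theta C_\theta|\nabla u|^pb,
\end{equation}
where $C_\theta$ is bounded for $\theta\le1$. Testing (\ref{LE}) with
$ub$ and using (\ref{young}) with $\theta$ small, we find
\begin{equation}\label{hardy}
\int|\nabla u|^pb+\int u|\nabla u|^{p-1}|\nabla b|\le C\tau^2 .
\end{equation}

{\it Step 2: compactness.} Large values of $k$ are negligible. Indeed,
on $\{k>2\}$ we have $(|\xi|+|\eta|)^p\le C(\cR+|\nabla u|^pb)$. So
Sobolev's inequality for $u(k-2)_+$ gives
\begin{equation}\label{large}
\int_{\{k>3\}}u^qk^q\le C\tau^{2q/p}=o(\tau^2).
\end{equation}

Next we show that the functions $u^qb(k_j)/\tau_j^2$ have uniformly
small integrals near $\partial D$ and near $x_*$. Near $\partial D$
this follows from (\ref{hardy}), since $u$ is regular. Near $x_*$, let
$M=\max u$. Choose $0\le\chi\le1$ with $\chi(s)=1$ for
$M-s\le\delta^2$, $\chi(s)=0$ for $M-s\ge\delta$, and
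$|\chi'(s)|\le1/((M-s)|\log\delta|)$. Lemma \ref{Pfun} gives
$|\nabla u|^p\le C(M-u)$. Testing (\ref{LE}) with $u\chi(u)b$ and
using (\ref{young}), we get
$$\int_{\{u>M-\delta^2\}}u^qb\le
C\left(\theta^{-1}+(1+\theta C_\theta)\delta+|\log\delta|^{-1}\right)\tau^2 .$$
Now take $\theta$ large and then $\delta$ small.

By (\ref{hardy}), the functions $b(\max(k_j,1))/\tau_j^2$ and
$b(\min(k_j,1))/\tau_j^2$ are bounded in
$W^{1,1}_{loc}(D\setminus\{x_*\})$. Hence, along a subsequence,
$$(k_j-1)/\tau_j\to h\ \hbox{ a.e.},\qquad
b(k_j)/\tau_j^2\to p^2h^2/2\ \hbox{ in }L^1(u^q\,dx).$$
Let $\hat k_j$ be the truncation of $k_j$ to $[1/2,2]$, and
$h_j=(\hat k_j-1)/\tau_j$. Dominated convergence and (\ref{large})
show that $h_j\to h$ in $L^2(u^q\,dx)$ and
\begin{equation}\label{norm}
\frac{p(q-p)}2\int u^qh^2=1 .
\end{equation}
Since $|k^q-1-q(\hat k-1)|\le C\Theta(k)$, we have $\int u^qh=0$. By
(\ref{hardy}) and Fatou's lemma, $\int|\nabla u|^ph^2<\infty$.

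{\it Step 3: the gradient term.} Let
$\Xi\in C_0^\infty(D\setminus\{x_*\};\R^n)$. On the part of its
support where $1/2<k<2$, the length $|\xi|$ is bounded above and
below. There the Legendre transform of the convex function
$\eta\mapsto\cR$, evaluated at $\tau\Xi/u$, equals
$$\frac{\tau^2}{2p}\,k^{2-p}u^{-2}a^{-1}\Xi\cdot\Xi+O(\tau^3).$$
Fenchel's inequality on this set, with $\cR\ge0$ elsewhere and
(\ref{Rbound}), gives in the limit
$$-\int h\,\Div\Xi-\frac1{2p}\int u^{-2}a^{-1}\Xi\cdot\Xi\le1 .$$
Taking the supremum over $\Xi$, we get $h\in\cH$ and
$\frac p2\int u^2a\nabla h\cdot\nabla h\le1$. By (\ref{norm}), $h\ne0$
and $Q(h)\le0$. This contradicts nondegeneracy. $\Box$

\subsection{The ball}

Let $D=B_R(0)$ and $\rho=|x|$. The rearrangement of a ground state is
a ground state, and a radial ground state satisfies
$$-\rho^{n-1}|u'|^{p-2}u'=\int_0^\rho s^{n-1}u^{q-1}\,ds>0 .$$
By the equality case of the P\'olya--Szeg\H o inequality \cite{BZ},
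every ground state is radial. The displayed equation determines $u$
from $u(0)$, by a contraction argument, and scaling then determines
$u(0)$ from $R$. So $\cM=\{u\}$, and $u$ is regular. By Proposition
\ref{local} it remains to prove nondegeneracy.

Put $A=\rho^{n-1}u^2|u'|^{p-2}$. Expansion in spherical harmonics
splits $Q$ into the forms
$$Q_\lambda(f)=\int_0^RA\left((p-1)f'^2+\lambda f^2/\rho^2\right)
-(q-p)\rho^{n-1}u^qf^2\,d\rho ,$$
where $\lambda=0$ or $\lambda\ge n-1$. By (\ref{ell}), the function
$\omega=-u'/u>0$ solves the Euler equation of $Q_{n-1}$, and
$m=1/\alpha+\rho u'/u$ solves that of $Q_0$. Both blow up like
$1/(R-\rho)$, so neither is a component of an element of $\cH$.

If $\lambda\ge n-1$, then
$Q_\lambda(f)\ge(p-1)\int A\omega^2|(f/\omega)'|^2$ for compactly
supported $f$. This extends to all components by cutting off, because
$\int Af^2/\rho^2$ and $\int\rho^{n-1}|u'|^pf^2$ are finite. So
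$Q_\lambda(f)>0$ unless $f=0$.

Now let $\lambda=0$ and $\int u^qf\,dx=0$. If $f$ is smooth and
constant near $0$ and $R$, expanding the Sobolev quotient of $u(1+tf)$
gives $Q_0(f)\ge0$. Such functions are dense: truncate $f$, freeze it
near $0$, cut it off near $R$, mollify and subtract the mean. So
$Q_0(f)\ge0$ in general. If $Q_0(f)=0$, then $f$ is $Q_0$-orthogonal
to all radial functions in $\cH$, whence
$$(p-1)Af'=-(q-p)\int_0^\rho s^{n-1}u^qf\,ds .$$
The Wronskian $A(f'm-fm')$ is constant. It vanishes, because as
$\rho\to0$ we have $Af'\to0$, $Am'=O(\rho^n)$ and
$\liminf\rho^n|f|=0$. So $f$ is a multiple of $m$, and therefore
$f=0$. $\Box$

\section{A regularized equation in the plane}

In this section $\Omega\subset\R^2$ is a smooth bounded domain whose
boundary has positive curvature, and $\nu$ is its outer normal.

\subsection{The equation and its linearization}

Fix a smooth even function $\gamma$ on $\R$ with $\gamma''>0$ and
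$\gamma(t)=|t|^p/p$ for $|t|\ge1$. For $\zeta\in\R^2$ let
$\gamma_\eps(\zeta)=\eps^p\gamma(|\zeta|/\eps)$, and define
$$F(s,z)=|s|^q\gamma_\eps\big(z/|s|^{q/p}\big)-\frac{|s|^q}q,\qquad
J(w)=\int_\Omega F(w,\nabla w),$$
with $F(0,z)=|z|^p/p$. The function $F$ is $C^1$, convex in $z$, and
smooth for $s\ne0$. It equals $|z|^p/p-|s|^q/q$ when
$|z|\ge\eps|s|^{q/p}$. For $t>0$ and $i=0,1,2$,
\begin{equation}\label{fiber}
(t\partial_t)^iF(ts,tz)=p^{i-1}|tz|^p-\big(q^{i-1}+O(\eps^p)\big)|ts|^q .
\end{equation}
We take $\eps$ small, depending only on $p$ and $q$. Then for $w\ne0$
the function $t\mapsto J(tw)$ has exactly one positive critical point,
which is a nondegenerate maximum.

By a {\it solution} we mean a nonzero critical point $u\ge0$ of $J$ on
$W_0^{1,p}(\Omega)$. By (\ref{fiber}), the numbers $J(u)$,
$\int u^q$ and $\int|\nabla u|^p$ are comparable for solutions.
Sobolev's inequality then bounds them from below.

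Put $v=u^{-\alpha}$, $N=q/\alpha$ and
$g(\xi)=\gamma_\eps(\xi/\alpha)-1/q$. Where $u>0$ we have
$F(u,\nabla u)=v^{-N}g(\nabla v)$, so the Euler equation reads
\begin{equation}\label{veq}
g_{ij}(\nabla v)v_{ij}=G(\nabla v)/v,\qquad
G=N(\xi\cdot\nabla g-g)\ge-Ng(0)>0 .
\end{equation}
It is invariant under translations and under
$v\mapsto v(\lambda x)/\lambda$. These are the symmetries of
(\ref{LE}), and the regularization was chosen to keep them.

\begin{Lemma}\label{reg}
Every solution is positive, belongs to
$C^\infty(\Omega)\cap C^2(\overline\Omega)$, and has
$\partial_\nu u<0$ on $\partial\Omega$. For fixed $\eps$, and $\Omega$
in a smooth compact family, the solutions with $J(u)\le C$ form a
compact set in $C^2$.
\end{Lemma}

\noindent{\it Proof.} The equation is $\Div F_z=F_s$, where
$\big|F_z-|z|^{p-2}z\big|\le Cs^{q-q/p}$ and $|F_s|\le Cs^{q-1}$.
Since $q$ is subcritical, Moser iteration bounds $u$ in terms of
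$\|u\|_q$. By \cite{Tr}, $u$ is positive and continuous on
$\overline\Omega$. It is smooth in $\Omega$ by \cite{To} and Schauder
theory. In nondivergence form the equation is
$$F_{z_iz_j}u_{ij}=F_s-F_{sz}\cdot\nabla u=-(1+O(\eps^p))u^{q-1}.$$
The eigenvalues of $F_{zz}$ are comparable to
$(\eps u^{q/p}+|\nabla u|)^{p-2}$. Dividing by this quantity gives a
uniformly elliptic linear equation whose right side is negative and
$O(1+|\nabla u|)$. In two variables such an equation has a global
$C^{1,\vartheta}$ estimate, for some $\vartheta>0$, with no continuity
of the coefficients. This follows from the interior and boundary
estimates in \cite[Theorems 12.4 and 9.31]{GT}, the gradient term
being absorbed by interpolation.

Hopf's lemma gives $\partial_\nu u<0$. So near $\partial\Omega$ the
equation is (\ref{LE}) with $\nabla u\ne0$, and Schauder theory gives
$u\in C^{2,\vartheta}(\overline\Omega)$ after decreasing $\vartheta$.
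A sequence of solutions with $J\le C$ has a subsequence converging in
$C^1$ to a solution. Along it the Hopf bound, and hence the Schauder
estimate, is uniform. $\Box$

\medskip
The second variation of $J$ at a solution $u$ is the quadratic form of
$$L\phi=-\Div(F_{zz}\nabla\phi)+W\phi,\qquad W=F_{ss}-\Div F_{sz}.$$
This operator is uniformly elliptic, with leading coefficients in
$C^1(\overline\Omega)$. Near $\partial\Omega$ we have
$W=-(q-1)u^{q-2}$. As $q>1$ and $u$ is comparable to the distance to
$\partial\Omega$, Hardy's inequality shows that $L$ has a discrete
Dirichlet spectrum $\mu_1<\mu_2\le\cdots$, which depends continuously
on $u\in C^2$. Hardy's inequality and $W^{2,s}$ estimates also show
that the eigenfunctions lie in $C^1(\overline\Omega)$. By
(\ref{fiber}), $\langle Lu,u\rangle<0$, so $\mu_1<0$. By the
symmetries of (\ref{veq}), $L\ell_X=0$ in $\Omega$ for all the
functions (\ref{ell}).

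The next proof is Lin's argument \cite{Li}. We will need it for
operators other than $L$.

\begin{Lemma}\label{lin}
Let $\tilde L=-\Div(\tilde a\nabla)+\tilde W$ be a symmetric elliptic
operator with smooth coefficients in $\Omega$. Suppose that
$\tilde L=L$ near $\partial\Omega$ and that $\tilde L\ell_X=0$ for all
$X$ in (\ref{ell}). Then $\mu_2(\tilde L)\ne0$.
\end{Lemma}

\noindent{\it Proof.} Suppose $\mu_2(\tilde L)=0$, with eigenfunction
$\phi$. By Courant's theorem, the sets $\{\phi>0\}$ and $\{\phi<0\}$
are connected. Hence $\partial_\nu\phi$ cannot take alternating signs
at four points of $\partial\Omega$, since a path in the first set
would then cross a path in the second. So either $\partial_\nu\phi$
has one sign, or two points divide $\partial\Omega$ into an arc where
$\partial_\nu\phi\ge0$ and an arc where $\partial_\nu\phi\le0$.

In the first case let $X=\pm(x-x_0)$ with $x_0\in\Omega$. In the
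second, let $X=\pm(x-x_0)$, where $x_0$ is the intersection of the
tangent lines at the two points. If these lines are parallel, let $X$
be a constant vector along them. With the right sign,
$(X\cdot\nu)\partial_\nu\phi\ge0$ on $\partial\Omega$, and $X\cdot\nu$
has at most two zeros. Green's identity for $\phi$ and $\ell_X$ gives
$$\int_{\partial\Omega}(\tilde a\nu\cdot\nu)\,\partial_\nu u\;
(X\cdot\nu)\,\partial_\nu\phi=0 .$$
Therefore $\partial_\nu\phi\equiv0$. Extended by zero, $\phi$ is a
weak solution in a larger domain of an equation with bounded
measurable leading coefficients and a potential in $L^s$ for some
$s>1$. Such equations have the unique continuation property in the
plane \cite{Ale}. So $\phi=0$, a contradiction. $\Box$

\subsection{Solutions of Morse index one}

\begin{Prop}\label{unique}
There is at most one solution with $\mu_2(L)\ge0$. For this solution
$\mu_2(L)>0$, and $D^2v$ is positive definite in $\Omega$.
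\end{Prop}

\noindent{\it Proof.} Lemma \ref{lin} gives $\mu_2>0$, so $L$ is
invertible.

{\it Step 1: continuation to the disc.} Let
$\Omega_t=(1-t)\Omega+tB_1$, $0\le t\le1$. These domains are smooth
and positively curved. Pull the problems back to $\Omega$ by a smooth
family of diffeomorphisms. Near a solution, the Euler operator is a
$C^1$ map from $W^{2,s}\cap W_0^{1,s}$ to $L^s$, where $s>2$. (Here we
use that each $C^1$ function vanishing on the boundary is $O(u)$.) Its
derivative is Fredholm of index zero. So the implicit function theorem
continues $u$ to a locally unique branch $u_t$, and $\mu_2>0$ along
the branch by Lemma \ref{lin}.

Let $J_t$ be the functional pulled back from $\Omega_t$. Since $u_t$
is a critical point,
$$\Big|\frac d{dt}J_t(u_t)\Big|=|(\partial_tJ_t)(u_t)|\le
C\int\big(|\nabla u_t|^p+u_t^q\big)\le CJ_t(u_t).$$
So the energy stays bounded. By Lemmas \ref{reg} and \ref{lin} the
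branch extends to $t=1$, and distinct branches cannot meet.

On the disc, the angular derivative of $u_1$ lies in the kernel of
$L$. So $u_1$ is radial. Regarding $g$ and $G$ as functions of one
variable, we can write (\ref{veq}) as
\begin{equation}\label{ode}
g''(v')v''=G(v')/v-g'(v')/\rho,\qquad v'(0)=0 .
\end{equation}
Here $v(0)$ determines $v$, and by scaling only one value of $v(0)$
makes $v$ blow up at $\rho=1$. This proves uniqueness.

{\it Step 2: convexity near the boundary.} We have
$$D^2v=\alpha u^{-\alpha-1}\big(-D^2u+(\alpha+1)\nabla u\otimes\nabla u/u\big).$$
On the boundary, $-D^2u$ is positive in the tangent direction, because
the curvature is positive. So $D^2v>0$ near the boundary, uniformly
along the branch.

{\it Step 3: $D^2v\ge0$ implies $D^2v>0$.} We argue as in Lewy
\cite{Le}. Suppose $D^2v(x_0)e_1=0$. Let $X=e_1+\beta(x-x_0)$ with
$\beta=\partial_1v(x_0)/v(x_0)$, and let
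$$f=X\cdot\nabla v-\beta v=-\alpha v\ell_X/u .$$
Then $f$ solves a linear elliptic equation with smooth coefficients.
It is not identically zero, since
$\ell_X=(X\cdot\nu)\partial_\nu u$ on the boundary. Also $f(x_0)=0$,
and $\nabla f=D^2v\,X$ vanishes at $x_0$. So the leading Taylor
polynomial $P$ of $f$ at $x_0$ has degree at least two and solves an
elliptic equation with constant coefficients. Now
$X\cdot\nabla f\ge0$ gives $\partial_1P\ge0$. By the maximum principle
$\partial_1P=0$. Thus $P$ depends on one variable and must be linear,
a contradiction.

{\it Step 4: convexity on the disc.} By (\ref{ode}), $v'>0$ for
$\rho>0$, and $v''>0$ near $0$. By Step 2, $v''>0$ near $1$. Suppose
$(\rho_0,\rho_1)$ is a component of $\{v''<0\}$, and put
$m=v-\rho v'$. At a zero of $v''$, the derivative of the right side of
(\ref{ode}) equals $Gm/(\rho v^2)$. Hence $m(\rho_0)\le0\le m(\rho_1)$.
But $m(0)>0$, and $m<0$ near $1$. So $m$ has two zeros in $(0,1)$. The
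solution $x\cdot\nabla u+u/\alpha=um/(\alpha v)$ of $L\phi=0$ then
vanishes on two circles. Its restrictions to the inner disc and to the
annulus show that $\mu_2\le0$, which is false. So $D^2v\ge0$ on the
disc.

By Steps 2 and 3, the set of $t$ for which $D^2v_t>0$ in $\Omega_t$ is
open and closed. It contains $1$ by Steps 3 and 4, so it contains $0$.
$\Box$

\section{Convex planar domains}

We now prove Theorem \ref{sobthm} for a bounded convex
$D\subset\R^2$. Choose smooth positively curved domains $D_j$
increasing to $D$, and numbers $\eps_j\to0$. Let $J_j$ be the
corresponding functionals.

\begin{Lemma}\label{approx}
Let $\cU$ be a nonempty open and closed subset of $\cM$. For large $j$
there are solutions $u_j$ for $(D_j,\eps_j)$ with $\mu_2(L_j)\ge0$ and
$\dist_{L^q}(u_j,\cU)\to0$.
\end{Lemma}

\noindent{\it Proof.} Choose $\delta>0$ so that no point of
$\cM\setminus\cU$ is within distance $2\delta$ of $\cU$. By
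(\ref{fiber}),
$$\Phi_j(w):=\max_{t>0}J_j(tw)
=\frac{1+O(\eps_j^p)}N\left(\frac{\|\nabla w\|_p}{\|w\|_q}\right)^N .$$
This functional is weakly lower semicontinuous. Minimize it over those
$w\in W_0^{1,p}(D_j)$ that have the $L^q$ norm of a ground state and
satisfy $\dist(|w|,\cU)\le\delta$. The elements of $\cU$ can be
approximated by functions in $C_0^\infty(D)$. So for large $j$ there
are minimizers $w_j\ge0$, and they form an extremizing sequence for
(\ref{sob}). Hence $\dist(w_j,\cU)\to0$, and $w_j$ is a local
minimizer of $\Phi_j$ for large $j$.

Let $t_j$ maximize $J_j(tw_j)$, and put $u_j=t_jw_j$. Then $t_j\to1$
by (\ref{fiber}). Since the maximum is unique, $\Phi_j$ is
differentiable, and $J_j'(u_j)=\Phi_j'(u_j)=0$. For
$\phi\in C_0^\infty(D_j)$, the second derivative of
$\Phi_j(u_j+s\phi)$ at $s=0$ is
$$\langle L_j\phi,\phi\rangle-
\frac{\langle L_ju_j,\phi\rangle^2}{\langle L_ju_j,u_j\rangle}\ge0 .$$
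So the form of $L_j$ is nonnegative on a hyperplane of $H_0^1(D_j)$,
which means $\mu_2(L_j)\ge0$. $\Box$

\medskip
Take $\cU=\cM$, and pass to a subsequence with $u_j\to u\in\cM$. The
functions $v_j=u_j^{-\alpha}$ are convex by Proposition \ref{unique}.
So $v=u^{-\alpha}$ is convex, and $u_j\to u$ in $C^1_{loc}(D)$. By
Lemma \ref{point}, $u$ has only one critical point $x_*$. Since $v$ is
convex and tends to infinity at $\partial D$, so does
$|\nabla v|^p=\alpha^p|\nabla u|^p/u^q$. Thus $u$ is regular. On each
compact subset of $D\setminus\{x_*\}$, the function $u_j$ solves
(\ref{LE}) for large $j$, and $u_j\to u$ there in $C^\infty$.

\begin{Prop}\label{nondeg}
The ground state $u$ is nondegenerate.
\end{Prop}

\noindent{\it Proof. Step 1: perturbations that keep the symmetries.}
The map $\nabla v$ takes $D$ onto $\R^2$. By Sard's theorem,
$\det D^2v(x_0)\ne0$ at some $x_0\ne x_*$. Put
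$$\ell_0=(x-x_0)\cdot\nabla u+u/\alpha,\qquad
y=\frac{\nabla u}{\ell_0}=\frac{\nabla v}{(x-x_0)\cdot\nabla v-v}.$$
Then $\ell_0(x_0)>0$ and $Dy(x_0)=-D^2v(x_0)/v(x_0)$. So $y$ is a
coordinate system on a small disc $B$ about $x_0$. For a function
$\phi$, write $\phi=\ell_0f(y)$ on $B$. The functions $\ell_X$
correspond exactly to the affine functions $f$.

Fix $\chi\in C_0^\infty(y(B))$ and define
$$P(\phi)=\int\big(\chi_{22}f_1^2-2\chi_{12}f_1f_2+\chi_{11}f_2^2\big)\,dy ,$$
where subscripts denote derivatives in $y$. The cofactor matrix of
$D^2\chi$ is divergence free, so the symmetric operator defined by $P$
annihilates every $\ell_X$. For smooth $f$, integration by parts gives
\begin{equation}\label{det}
P(\phi)=-2\int\chi\det D^2f\,dy .
\end{equation}

Define the operator $P_j$ in the same way from $u_j$, with the same
$\chi$. Its coefficients converge to those of $P$. Hence there is
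$t_0>0$ such that $L_j+tP_j$ satisfies the hypotheses of Lemma
\ref{lin} for all $|t|\le t_0$ and all large $j$. Its second
eigenvalue is continuous in $t$, never zero, and positive at $t=0$.
Therefore
\begin{equation}\label{mu2}
\mu_2(L_j+tP_j)>0,\qquad|t|\le t_0 .
\end{equation}

{\it Step 2: passage to the limit.} We claim that for $|t|\le t_0$ the
form
$$Q_t(h)=Q(h)+tP(uh)$$
is not negative definite on any two-dimensional subspace of $\cH$. It
is continuous on $\cH$. So by Lemma \ref{dense} it suffices to
consider subspaces whose elements have compact support in $D$ and are
constant near $x_*$. For such $h$, consider the second variation of
$J_j$ in the direction $u_jh$. Near $x_*$ its integrand is
$$h^2\,\partial_s^2F(su_j,s\nabla u_j)\big|_{s=1}
=h^2\Big((p-1)|\nabla u_j|^p-\big(q-1+O(\eps_j^p)\big)u_j^q\Big),$$
which converges uniformly. On the rest of the support of $h$ we have
$u_j\to u$ smoothly. By (\ref{Qphi}),
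$$\big\langle(L_j+tP_j)(u_jh),u_jh\big\rangle\to Q_t(h).$$
The claim now follows from (\ref{mu2}).

{\it Step 3: conclusion.} We have $Q(1)<0$, and $Q(1,h)=0$ whenever
$\int u^qh=0$. By Step 2 with $t=0$, $Q\ge0$ on these functions.
Suppose $Q(h)=0$ for one of them. Then $Q(h,\cdot)=0$ on all of $\cH$.
So $\phi=uh$ solves the linearization of (\ref{LE}) in
$D\setminus\{x_*\}$, and is analytic there.

The matrix of $Q_t$ on the pair $1,h$ is
$$\begin{pmatrix}Q(1)+O(t)&O(t)\\ O(t)&tP(\phi)\end{pmatrix}.$$
If $P(\phi)\ne0$, this is negative definite for small $t$ of the right
sign, contrary to Step 2. So $P(\phi)=0$ for every $\chi$, and
(\ref{det}) gives $\det D^2f=0$.

Written for $f$ in the coordinates $y$, the linearized equation is
solved by $1$, $y_1$ and $y_2$. It therefore has the form
$A^{ik}f_{ik}=0$ with $A$ positive definite. Together with
$\det D^2f=0$, this forces $D^2f=0$. Thus $\phi=\ell_X$ on $B$ for
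some $X$, and by analyticity the same holds on $D\setminus\{x_*\}$.
Since $h\in\cH$, Lemma \ref{notin} gives $X=0$. So $h=0$. $\Box$

\medskip\noindent{\it Proof of Theorem \ref{sobthm} for $n=2$.}
By Propositions \ref{local} and \ref{nondeg}, $u$ is isolated in
$\cM$. If $\cM\ne\{u\}$, then Lemma \ref{approx} applies both to
$\{u\}$ and to $\cM\setminus\{u\}$. For large $j$ it gives two
different solutions for $(D_j,\eps_j)$ with $\mu_2\ge0$. This
contradicts Proposition \ref{unique}. So $\cM=\{u\}$, and Proposition
\ref{local} gives (\ref{sobstab}). We saw above that $u^{-\alpha}$ is
convex and has one critical point. $\Box$

\section{Appendix}

Here $u$ is a ground state on a convex domain, $M=\max u$, and
$p'=p/(p-1)$.

\subsection{The critical set}

The first lemma is a gradient bound of Payne--Philippin type
\cite{PP}.

\begin{Lemma}\label{Pfun}
Suppose the superlevel sets of $u$ are convex, and $\nabla u\ne0$
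where $u<M$. Then $|\nabla u|^p\le p'(M^q-u^q)/q$.
\end{Lemma}

\noindent{\it Proof.} Let $e=\nabla u/|\nabla u|$. The Hessian of $u$
is nonpositive on $e^\perp$, so (\ref{LE}) gives
$(p-1)|\nabla u|^{p-2}u_{ee}+u^{q-1}\ge0$. This says that
$|\nabla u|^p/p'+u^q/q$ is nondecreasing along the upward gradient
flow. Each trajectory approaches the set $\{u=M\}$, where this
quantity equals $M^q/q$. $\Box$

\medskip
A result like the next one is proved in \cite{BMS} by reflection. It
requires the nonlinearity $f$ to have $f(s)/s^{p-1}$ nonincreasing,
which excludes our case.

\begin{Lemma}\label{point}
If $n=2$ and $u^{-\alpha}$ is convex, then $u$ has only one critical
point.
\end{Lemma}

\noindent{\it Proof.} The critical set is the convex set
$S=\{u=M\}$, which has no interior by (\ref{LE}). Suppose it is a
segment, containing $[-2l,2l]\times\{0\}$. Define
$$\sigma(x)=\int_{u(x)}^M\big(p'(M^q-s^q)/q\big)^{-1/p}\,ds .$$
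By Lemma \ref{Pfun}, $|\nabla\sigma|\le1$. Write $u=T(\sigma)$. Then
$(|T'|^{p-1})'=T^{q-1}$ and $T'(0)=0$, so (\ref{LE}) becomes
$$|T'(\sigma)|^{p-1}\Delta_p\sigma=u^{q-1}(1-|\nabla\sigma|^p).$$
On a thin rectangle $Z=(-l,l)\times(0,l')$ we therefore have
\begin{equation}\label{sig}
\sigma\le x_2,\qquad\Delta_p\sigma\ge c(1-|\nabla\sigma|)/x_2\ge0 .
\end{equation}
The sublevel sets of $\sigma$ are convex and contain $(x_1\pm l,0)$.
Hence $l|\partial_1\sigma|\le x_2\partial_2\sigma\le x_2$ in $Z$.

The function $\sigma$ cannot equal $x_2$ on an open set, since
analyticity in $D\setminus S$ would give $\partial_1u\equiv0$. Choose
$z\in Z$ near the origin with $\sigma(z)<z_2$. On an annulus
$\rho<|x-z|<z_2$ with $\rho$ small, compare $\sigma$ with the Hopf
barrier
$$x_2-\delta\big(e^{-\Lambda|x-z|^2}-e^{-\Lambda z_2^2}\big).$$
This is $p$-superharmonic for large $\Lambda$, and it dominates
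$\sigma$ on the boundary of the annulus for small $\delta$. The same
constants work for small horizontal translates of $z$. So there are an
interval $I$ and $c_1>0$ with $\sigma(x_1,t)\le(1-c_1)t$ for
$x_1\in I$ and small $t$. Consequently
$$\int_0^t(1-|\nabla\sigma|)\,dx_2\ge t-\sigma(x_1,t)-\frac{t^2}{2l}
\ge\frac{c_1t}2 .$$
It follows that $\int_Z(1-|\nabla\sigma|)/x_2=\infty$. But
(\ref{sig}), the divergence theorem and $|\nabla\sigma|\le1$ show that
this integral is finite. $\Box$

\subsection{The space $\cH$}

In the last two lemmas $n=2$ and $u$ is regular.

\begin{Lemma}\label{dense}
The functions in $\cH$ that have compact support in $D$ and are
constant near $x_*$ are dense in $\cH$.
\end{Lemma}

\noindent{\it Proof.} By truncation we may assume that $h$ is bounded.
Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on
$[2,\infty)$. Then $\zeta(u/t)h\to h$ as $t\to0$, because the extra
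gradient term contributes at most $C\int_{\{u<2t\}}|\nabla u|^ph^2$.
So we may also assume that $h$ has compact support.

If $p\ge2$, then $a$ is bounded near $x_*$, and a logarithmic cutoff
at $x_*$ completes the proof.

If $p<2$, then $a\ge cI$ near $x_*$, so $\nabla h\in L^2$ there. Hence
there are discs $B_j$ shrinking to $x_*$ such that $h(\partial B_j)$
is an interval $I_j$ with $|I_j|\to0$. Let
$T_j(s)=\int_0^s{\bf 1}_{\R\setminus I_j}$. Put $h_j=T_j(h)$ outside
$B_j$, and extend $h_j$ by its constant boundary value inside. Then
$|h_j-h|\le|I_j|$ outside $B_j$, and $\nabla h_j=\nabla h$ except on
$B_j\cup\{h\in I_j\}$, where $\nabla h_j=0$. The image under $h$ of
the finite measure $u^2a\nabla h\cdot\nabla h\,dx$ has no atoms, since
$\nabla h=0$ a.e.\ on each level set. So the mass it gives to $I_j$
tends to zero, and $h_j\to h$ in $\cH$. $\Box$

\begin{Lemma}\label{notin}
If $X=e+\beta x$ is not identically zero, then $\ell_X/u\notin\cH$.
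\end{Lemma}

\noindent{\it Proof.} Otherwise
$\int|\nabla u|^p(X\cdot\nabla u)^2u^{-2}<\infty$, and hence
\begin{equation}\label{lines}
\int|X\cdot\nabla u|^{p+2}u^{-2}<\infty .
\end{equation}
The integral curves of $X$ are straight. Since $X\cdot\nu$ does not
vanish a.e.\ and $D$ is convex, they cross some arc of $\partial D$
uniformly transversally. A convex curve is twice differentiable a.e.,
so almost every point of this arc is touched by a disc contained in
$D$. At such a point Hopf's lemma \cite{V} gives $u\ge ct$ for small
$t$, where $t$ is arc length along the integral curve, measured from
$\partial D$.

On the other hand, by (\ref{lines}) and Fubini's theorem, the
derivative of $u^{p/(p+2)}$ lies in $L^{p+2}$ along almost every such
curve. H\"older's inequality then gives $u\le Ct^{1+1/p}$. This is a
contradiction. $\Box$

\begin{thebibliography}{CLPZZ}

\bibitem[AY]{AY} Adimurthi; Yadava, S. L. {\it An elementary proof of
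the uniqueness of positive radial solutions of a quasilinear Dirichlet
problem}, Arch. Rational Mech. Anal. 127 (1994), 219--229.

\bibitem[AP]{AP} Aftalion, A.; Pacella, F. {\it Morse index and
uniqueness for positive solutions of radial $p$-Laplace equations},
Trans. Amer. Math. Soc. 356 (2004), 4255--4272.

\bibitem[Al]{Al} Aldaz, J. M. {\it A stability version of H\"older's
inequality}, J. Math. Anal. Appl. 343 (2008), 842--852.

\bibitem[Ale]{Ale} Alessandrini, G. {\it Strong unique continuation
for general elliptic equations in 2D}, J. Math. Anal. Appl. 386
(2012), 669--676.

\bibitem[BCDT]{BCDT} Bartolucci, D.; Cosentino, P.; Dutta, R.; Thizy,
P.-D. {\it Uniqueness of positive solutions of the planar Lane--Emden
equation on bounded convex domains}, arXiv:2612.01713.

\bibitem[BE]{BE} Bianchi, G.; Egnell, H. {\it A note on the Sobolev
inequality}, J. Funct. Anal. 100 (1991), 18--24.

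\bibitem[BMS]{BMS} Borrelli, W.; Mosconi, S.; Squassina, M. {\it
Uniqueness of the critical point for solutions of some $p$-Laplace
equations in the plane}, Rend. Lincei Mat. Appl. 34 (2023), 61--88.

\bibitem[BF]{BF} Brasco, L.; Franzina, G. {\it An overview on
constrained critical points of Dirichlet integrals}, Rend. Sem. Mat.
Univ. Pol. Torino 78 (2020), no. 2, 7--50.

\bibitem[BL]{BL} Brasco, L.; Lindgren, E. {\it Uniqueness of extremals
for some sharp Poincar\'e--Sobolev constants}, arXiv:2201.03394.

\bibitem[BZ]{BZ} Brothers, J.; Ziemer, W. {\it Minimal rearrangements
of Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.

\bibitem[CFL]{CFL} Carlen, E.; Frank, R.; Lieb, E. {\it Stability
estimates for the lowest eigenvalue of a Schr\"odinger operator},
Geom. Funct. Anal. 24 (2014), 63--84.

\bibitem[CLPZZ]{CLPZZ} Chen, H.-G.; Luo, P.; Peng, S.; Zhong, F.;
Zhou, Y. {\it Uniqueness of positive solutions of the Lane--Emden
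equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem[Da]{Da} Dancer, E. N. {\it The effect of domain shape on the
number of positive solutions of certain nonlinear equations}, J.
Differential Equations 74 (1988), 120--156.

\bibitem[EHL]{EHL} Edward, J.; Hudson, S.; Leckband, M. {\it Existence
problems for the $p$-Laplacian}, arXiv:1302.4327.

\bibitem[FZ]{FZ} Figalli, A.; Zhang, Y. R.-Y. {\it Sharp gradient
stability for the Sobolev inequality}, Duke Math. J. 171 (2022),
2407--2459.

\bibitem[GT]{GT} Gilbarg, D.; Trudinger, N. {\it Elliptic Partial
Differential Equations of Second Order}, 2nd edition, Springer (1983).

\bibitem[HL]{HL} Hynd, R.; Lindgren, E. {\it Extremal functions for
Morrey's inequality in convex domains}, Math. Ann. 375 (2019),
1721--1743.

\bibitem[K]{K} Kawohl, B. {\it Symmetry results for functions yielding
best constants in Sobolev-type inequalities}, Discrete Contin. Dynam.
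Systems 6 (2000), 683--690.

\bibitem[Le]{Le} Lewy, H. {\it On the non-vanishing of the Jacobian in
certain one-to-one mappings}, Bull. Amer. Math. Soc. 42 (1936),
689--692.

\bibitem[Li]{Li} Lin, C.-S. {\it Uniqueness of least energy solutions
to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84
(1994), 13--19.

\bibitem[PP]{PP} Payne, L. E.; Philippin, G. A. {\it Some maximum
principles for nonlinear elliptic equations in divergence form with
applications to capillary surfaces and to surfaces of constant mean
curvature}, Nonlinear Anal. 3 (1979), 193--211.

\bibitem[Ta]{Ta} Tak\'a\v c, P. {\it On the Fredholm alternative for
the $p$-Laplacian at the first eigenvalue}, Indiana Univ. Math. J. 51
(2002), 187--238.

\bibitem[To]{To} Tolksdorf, P. {\it Regularity for a more general
class of quasilinear elliptic equations}, J. Differential Equations 51
(1984), 126--150.

\bibitem[Tr]{Tr} Trudinger, N. {\it On Harnack type inequalities and
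their application to quasilinear elliptic equations}, Comm. Pure Appl.
Math. 20 (1967), 721--747.

\bibitem[V]{V} V\'azquez, J. L. {\it A strong maximum principle for
some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984),
191--202.

\end{thebibliography}
\end{document}
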